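\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage[headings]{fullpage}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb1}{Theorem B1}
\newtheorem*{theoremb2}{Theorem B2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\fs}{\mathrm{FS}}
\newcommand{\schur}{\mathrm{Schur}}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand{\rest}{\mathbin\upharpoonright}
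\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title[Sumsets avoiding a sum-free set]{Sumsets avoiding a sum-free set of reals:\\ the independence of a problem of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked whether the complement of every sum-free set of reals contains $A\cup(A+A)$
for some set $A$ of size continuum. We prove that, modulo an inaccessible cardinal, $\zfc$ does not decide this question:

{\bf Theorem 1.} Let $S\s\mathbb R$ be sum-free. For every infinite regular cardinal $\kappa\le\mathfrak c$,
there is a set $A$ of $\kappa$ many reals such that neither $A$ nor $A+A$ meets $S$.
Hence the answer is affirmative whenever $\mathfrak c$ is regular, and in particular whenever $\mathfrak c<\aleph_{\omega_1}$.

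{\bf Theorem 2.} Relative to an inaccessible cardinal, it is consistent that $\mathfrak c=\aleph_{\omega_1}$
and that there is a sum-free $S\s\mathbb R$ such that every set of $\mathfrak c$ many reals
has an element in $S$, or has two distinct elements whose sum is in $S$.
\end{abstract}
\maketitle

\section{Introduction}

A subset $S$ of an abelian group is \emph{sum-free} if there are no $x,y,z\in S$, distinct or not, with $x+y=z$.
In \cite{erdos}, Erd\H{o}s posed the following question, which is Problem~949 in the collection \cite{bloom}:
\begin{quote}
Let $S\s\mathbb R$ be sum-free. Must there be a set $A\s\mathbb R\setminus S$ of cardinality $\mathfrak c$ such that $A+A\s\mathbb R\setminus S$?
\end{quote}
Here $A+A:=\{x+y\mid x,y\in A\}$. We also write $\fs_2(A):=\{x+y\mid x,y\in A,\ x\neq y\}$.

The question is an additive counterpart of the partition relation $\kappa\rightarrow(\kappa,3)^2$,
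which says that a triangle-free graph on $\kappa$ has an independent set of size $\kappa$.
Triangles are replaced by Schur triples $\{x,y,x+y\}$, and independent sets by sumsets. This suggests the following notation.

\begin{defn} For an abelian group $G$ and a cardinal $\kappa$:
\begin{enumerate}
\item $G\rightarrow(\kappa,\schur)^{+}$ means that every sum-free $S\s G$ is disjoint from $A\cup(A+A)$ for some $A\in[G]^\kappa$;
\item $G\rightarrow(\kappa,\schur)^{\fs_{\le2}}$ means that every sum-free $S\s G$ is disjoint from $A\cup\fs_2(A)$ for some $A\in[G]^\kappa$.
\end{enumerate}
\end{defn}

The first relation implies the second, and Erd\H{o}s's question is whether $\mathbb R\rightarrow(\mathfrak c,\schur)^+$ holds.
Our positive results will be about the first relation and our negative result about the second,
so it does not matter whether the sums $x+x$ are counted.

\medskip

The earlier work points in both directions:
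\begin{itemize}
\item By the Erd\H{o}s--Dushnik--Miller theorem \cite{dm}, $\kappa\rightarrow(\kappa,\omega)^2$ holds for every infinite cardinal $\kappa$, regular or singular;
\item Hindman's theorem \cite{hindman} implies $\mathbb R\rightarrow(\omega,\schur)^{\fs_{\le2}}$, since a sum-free set cannot contain all finite sums from an infinite set;
\item Hindman, Leader and Strauss \cite{hls} gave a $2$-colouring of $\mathbb R$ for which $\fs_2(A)$ is never monochromatic when $|A|=\mathfrak c$.
Komj\'ath \cite{komjath} and, independently, Soukup and Weiss \cite{sw} did the same for all uncountable $A$;
\item Fern\'andez-Bret\'on \cite{fb} refuted the uncountable version of Hindman's theorem in all abelian groups.
Fern\'andez-Bret\'on and Rinot \cite{fr} then found an $\omega$-colouring of $\mathbb R$ that takes every colour on $\fs_2(A)$ whenever $|A|=\mathfrak c$;
\item Erd\H{o}s also suggested the variant of his question in which $S$ is a Sidon set.
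An affirmative answer to that variant, found by AlphaProof and reported by Dillies, is recorded in \cite{bloom}.
\end{itemize}
The colourings just mentioned do not bear directly on the question, as nothing makes their colour classes sum-free.
We know of no earlier answer for general sum-free sets, even under the Continuum Hypothesis ($\ch$).

\medskip

Our first result says that at regular cardinals the analogy with graphs is correct.

\begin{theorema} If $\kappa$ is an infinite regular cardinal, then $G\rightarrow(\kappa,\schur)^+$ holds for every $\mathbb Q$-vector space $G$ with $|G|\ge\kappa$.
\end{theorema}

For the real line, this gives:

\begin{theoremb1} $\mathbb R\rightarrow(\kappa,\schur)^+$ holds for every $\kappa<\mathfrak c$.
If $\mathfrak c$ is regular (e.g., if $\ch$ or Martin's Axiom holds, or if $\mathfrak c<\aleph_{\omega_1}$), then $\mathbb R\rightarrow(\mathfrak c,\schur)^+$ holds as well.
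\end{theoremb1}

In view of the Erd\H{o}s--Dushnik--Miller theorem, one might expect regularity to be dispensable.
It is not, and the relation can fail at the first value of the continuum that Theorem~B1 leaves available:

\begin{theoremb2} If $\zfc$ is consistent with the existence of an inaccessible cardinal,
then it is consistent that $\mathfrak c=\aleph_{\omega_1}$ and $\mathbb R\rightarrow(\mathfrak c,\schur)^{\fs_{\le2}}$ fails.
\end{theoremb2}

The method behind Theorem~B2 comes from \cite{fr}. There, elements of a group are replaced by their finite supports in a direct sum,
the supports are thinned to a $\Delta$-system, and a strong colouring of pairs is used to control a sum through one pair of coordinates, taken one from each summand.
We use such a pair for a new purpose, namely, to keep a set sum-free while sums are being put into it.
As in the singular case of the main theorem of \cite[\S2]{fr}, a family of singular cardinality is thinned to a sequence of $\Delta$-systems of increasing size.
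We may then try to put into $S$ the sum of two members of the same $\Delta$-system, or the sum of members of two different ones.
Either attempt may be obstructed. The main point is that, with suitable colourings, the two are never obstructed together.

\subsection*{Organization of this paper}
Section~\ref{regular} contains the proof of Theorem~A, and is independent of the next three sections.
The colourings of pairs are obtained in Section~\ref{colourings}.
In Section~\ref{amalgamation}, we introduce finite-dimensional approximations to a sum-free set and prove three amalgamation lemmas.
These are assembled into a forcing construction in Section~\ref{forcing}.
Theorems B1 and B2 are deduced in Section~\ref{realline}.

\section{Sumsets of regular cardinality}\label{regular}

Let $\mathbb D:=\mathbb Z[1/2]$, and let $\mathbb D^+$ be the set of its positive elements.
A subset of a $\mathbb Q$-vector space is \emph{mid-convex} if it is closed under taking midpoints.
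Such a set contains $(1-t)u+tv$ whenever it contains $u,v$ and $t\in\mathbb D\cap[0,1]$.

\begin{theorem}\label{positive} Suppose that $\kappa$ is an infinite regular cardinal, $G$ is a $\mathbb Q$-vector space with $|G|\ge\kappa$, and $S\s G$ is sum-free.

Then there is $A\in[G]^\kappa$ such that $A\cup(A+A)$ is disjoint from $S$.
\end{theorem}
\begin{proof} Suppose not. In particular, $S$ is nonempty.
Let $M$ be a countable elementary submodel of a large enough $H_\chi$ containing $\kappa$, $G$ and $S$, and let $H$ be the subspace $G\cap M$.
Fix a filter $\mathcal F$ on the poset $([G]^\kappa\cap M,\s)$ that meets every dense subset of $([G]^\kappa,\s)$ lying in $M$.
For every subset of $G$ lying in $M$, either it or its complement contains a member of $\mathcal F$.
For each positive rational $q$, put
$$U_q:=\{u\in H\mid \exists Y\in\mathcal F\ [q(Y+u)\s S]\},\qquad D_q:=U_q-U_q.$$

\begin{claim}\label{basic} For all positive rationals $q,r$:
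\begin{enumerate}
\item if $u\in U_q$ and $v\in U_r$, then $\frac{qu+rv}{q+r}\notin U_{q+r}$. In particular, $U_q\cap U_{2q}=\emptyset$;
\item $qD_q\cap S=\emptyset$;
\item $U_q$ is mid-convex;
\item if $m\in H\setminus(U_q\cup U_{2q})$, then every $Y\in\mathcal F$ has an element $y\in H$ with $y+2m\in U_q$;
\item $U_q\neq\emptyset$.
\end{enumerate}
\end{claim}
\begin{proof} Clauses (1) and (2) follow from sum-freeness and the identities
$$q(x+u)+r(x+v)=(q+r)\left(x+\tfrac{qu+rv}{q+r}\right),\qquad q(x+v)+q(u-v)=q(x+u).$$

(3) Suppose that $u,v\in U_q$ but $m:=(u+v)/2\notin U_q$.
Pick $Y\in\mathcal F$ such that $q(Y+u)$ and $q(Y+v)$ are contained in $S$, while $A:=q(Y+m)$ is disjoint from $S$.
Then $A+A=q(Y+u)+q(Y+v)\s S+S$ is disjoint from $S$ too, contrary to our assumption.

(4) Shrinking $Y$, we may assume that $q(Y+m)$ and $2q(Y+m)$ are disjoint from $S$.
Call distinct $y,z\in Y$ adjacent if $q(y+z+2m)\in S$. No $Z\in[Y]^\kappa$ is independent, as otherwise $A:=q(Z+m)$ contradicts our assumption.
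Since $\kappa$ is regular, it follows that every $Z\in[Y]^\kappa$ has an element with $\kappa$ many neighbours in $Z$.
So the sets $Z$ satisfying $q(Z+y+2m)\s S$ for some $y\in Y$ are dense below $Y$.
One of them lies in $\mathcal F$, and by elementarity the corresponding $y$ may be found in $M$.

(5) If $U_q=\emptyset$, then $U_{2q}=H$ by (4). So $H\cap S=\emptyset$ by (2), contradicting elementarity.
\end{proof}

Thus $D_q$ is symmetric and mid-convex, and contains $0$. Hence $tD_q\s D_q$ for all $t\in\mathbb D\cap[0,1]$, and
$N_q:=\bigcup_{k<\omega}2^kD_q$ is a $\mathbb D$-module.

\begin{claim}\label{absorb} If $t\in\mathbb D^+$, $u\in U_q$, $v\in U_{tq}$ and $n\in N_q$, then $(u+v+n)/2\in U_q\cup U_{2q}$.
\end{claim}
\begin{proof} If $m:=(u+v+n)/2$ is a counterexample, then Claim~\ref{basic}(4) gives $y\in H$ with $tq(y+v)\in S$ and $y+2m\in U_q$. Note that
$$y+v=((y+2m)-u)-n\in D_q-n.$$

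$\br$ If $n=0$ and $t\le1$, then $tq(y+v)\in qD_q$, contradicting Claim~\ref{basic}(2).

$\br$ In general, $tq(y+v)\in qN_q$, so it is enough to show that $qN_q\cap S=\emptyset$.
Let $d=u_1-u_0$ with $u_0,u_1\in U_q$, and let $k<\omega$. Put $r:=2^{k+2}q$ and pick $w\in U_r$.
By the case already treated, the three points $(w+u_0+sd)/2$, for $s\in\{0,\frac12,1\}$, lie in $U_r\cup U_{2r}$.
Two of them lie in the same $U_{r'}$, where $r'\in\{r,2r\}$. So $d/2$ or $d/4$ is in $D_{r'}$, and in either case both $d/4$ and $d/8$ are.
Therefore $2^kqd=r\cdot\frac d4=2r\cdot\frac d8$ belongs to $r'D_{r'}$, which is disjoint from $S$.
\end{proof}

Put $W:=\bigcup\{U_r\mid r\in\mathbb D^+\}$.

\begin{claim}\label{lines} If $q\in\{1,2\}$, $u\in U_q$ and $p\in W$, then $u+\mathbb D(p-u)\s W$.
\end{claim}
\begin{proof} By Claim~\ref{absorb}, $z:=(u+p)/2$ is in $U_q\cup U_{2q}$, and if $z\in U_{2q}$, then also $(u+z)/2\in U_q\cup U_{2q}$.
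So, for some $q'\in\{q,2q\}$, two of $u$, $z$ and $(u+z)/2$ lie in $U_{q'}$. Let $w$ be one of these two.
Their difference is $\pm(p-u)/2$ or $\pm(p-u)/4$, so that $p-u\in N_{q'}$.
Applying Claim~\ref{absorb} with $t=1$ to the pair $w,w$, we get $u+\mathbb D(p-u)\s w+N_{q'}\s W$.
\end{proof}

Let $q\in\{1,2\}$ and fix $u\in U_q$. Any $w\in W$ is the midpoint of $u$ and $2w-u$, and the latter is in $W$ by Claim~\ref{lines}.
So $w\in U_q\cup U_{2q}$ by Claim~\ref{absorb}. This shows that
$$W=U_1\uplus U_2=U_2\uplus U_4,$$
and hence $U_1=U_4$.

Finally, pick $u\in U_1$ and $p\in U_3$, and put $P_i:=\{t\in\mathbb D\mid p+t(u-p)\in U_i\}$.
By Claim~\ref{lines}, $P_1$ and $P_2$ partition $\mathbb D$, and both are mid-convex.
Since $U_4=U_1$, Claim~\ref{basic}(1) for $q=1$ and $r=3$ says that $t\in P_1$ implies $t/4\in P_2$.
As $1\in P_1$, both $\frac14$ and $4$ are in $P_2$.
Let $a<1<b$ be the elements of $P_2\cap\frac14\mathbb Z$ nearest to $1$ on either side. Then $(a+b)/2\in P_2$.
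But $(a+b)/2$ is an element of $\frac14\mathbb Z\cap(a,b)$, or the midpoint of two such elements, so it is in $P_1$. This is a contradiction.
\end{proof}

\section{Two colourings of pairs}\label{colourings}

Throughout Sections \ref{colourings}--\ref{forcing}, $\theta$ is a regular uncountable cardinal.
For $i<\theta$, let $\kappa_i:=\theta^{+(i+1)}$, and let $\kappa:=\sup_{i<\theta}\kappa_i$, a singular cardinal of cofinality $\theta$.
The \emph{block} of an ordinal $\alpha<\kappa$ is
$$b(\alpha):=\min\{i<\theta\mid\alpha<\kappa_i\}.$$

\begin{definition}\label{principle} $\boxplus(\theta)$ is the statement that there are a symmetric map $f:\kappa\times\kappa\rightarrow\theta$,
with $f(\alpha,\alpha)=b(\alpha)\le f(\alpha,\beta)$ for all $\alpha,\beta$, and a map $F:[\kappa]^2\rightarrow[\kappa]^{\le\theta}$, such that:
\begin{itemize}
\item[(U)] For every $j<\theta$ and every sequence $\langle e_i\mid i<\theta\rangle$ of pairwise disjoint finite subsets of $\kappa$,
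there are $i\neq i'$ such that $f(\alpha,\alpha')\ge j$ for all $\alpha\in e_i$ and $\alpha'\in e_{i'}$.
\item[(K)] For every finite $R\s\kappa$, there is an infinite cardinal $\lambda<\kappa$ with the following property.
Let $B\in[\kappa]^{\lambda^+}$ and let $\langle D_i\mid i<\theta\rangle$ be a sequence of pairwise disjoint finite subsets of $\kappa$.
For each $i<\theta$, let $j_i<\theta$ and let $\mathcal T_i$ be a family of $\lambda^+$ many pairwise disjoint finite subsets of $\kappa$.
Then there are $i<\theta$, $T\in\mathcal T_i$ and $\beta\in B\setminus(D_i\cup T)$ such that
$$f(\beta,\delta)\ge j_i\text{ for all }\delta\in D_i\cup T,\quad\text{and}\quad R\s F(\beta,\gamma)\text{ for all }\gamma\in T.$$
\end{itemize}
\end{definition}

Clause (U) is a variant, for families of size $\theta$ rather than $\kappa$, of the unboundedness principle studied by Lambie-Hanson and Rinot \cite{lhr}.
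Clause (K) will allow a pair of coordinates of a sum to confine the root of a $\Delta$-system to a set of size $\theta$.

We shall get both from Easton forcing \cite{easton}. Assume $\gch$, and let $\theta$ be the least inaccessible cardinal.
Let $\Lambda$ be the set of uncountable successor cardinals below $\kappa$.
For $\lambda\in\Lambda$, let $\mathbb Q_\lambda$ consist of the partial functions from $[\kappa]^2$ to $[\lambda]^{<\omega}$ of size less than $\lambda$.
This is a form of the poset that adds $\kappa$ many Cohen subsets of $\lambda$.
Let $\mathbb E$ be the Easton product of these posets. That is, $\mathbb E$ consists of all $q\in\prod_{\lambda\in\Lambda}\mathbb Q_\lambda$
for which $\{\lambda\in\Lambda\cap\theta\mid q_\lambda\neq\emptyset\}$ is bounded in $\theta$.

\begin{fact}[{see \cite[Theorem~15.18 and its proof]{jech}}]\label{easton}
$\mathbb E$ is $\sigma$-closed and preserves cardinals and cofinalities.
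For $\lambda\in\Lambda$, it factors as $\mathbb E^{>\lambda}\times\mathbb E^{\le\lambda}$,
where $\mathbb E^{>\lambda}$ adds no $\lambda$-sequences of ordinals and $\mathbb E^{\le\lambda}$ is $\lambda^+$-cc.
Every $\lambda$-sequence of ordinals in the extension by $\mathbb E$ lies in the extension by $\mathbb E^{\le\lambda}$.
\end{fact}

\begin{theorem}\label{ground} Suppose that $\gch$ holds and $\theta$ is the least inaccessible cardinal.

Then $\mathbb E$ forces $\boxplus(\theta)$, together with $\ch$ and $2^{\aleph_1}=\kappa^{<\theta}=\kappa$.
\end{theorem}
\begin{proof} $\ch$ persists by $\sigma$-closure, and $\mathbb Q_{\omega_1}$ makes $2^{\aleph_1}\ge\kappa$.
For $\lambda\in\Lambda\cap\theta$, the poset $\mathbb E^{\le\lambda}$ is $\lambda^+$-cc and of size $\kappa$,
and $\kappa^\lambda=\kappa$ in the ground model. Counting names and using Fact~\ref{easton}, we see that $\kappa^{<\theta}=\kappa$ in the extension.

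Let $h_\lambda:[\kappa]^2\rightarrow[\lambda]^{<\omega}$, for $\lambda\in\Lambda$, be the generic functions.
Since supports are bounded in $\theta$, genericity implies that for all $\alpha\neq\beta$ there is a least $\lambda\in\Lambda\cap\theta$ with $h_\lambda(\alpha,\beta)=\emptyset$.
Call it $g(\alpha,\beta)$. Put $f(\alpha,\alpha):=b(\alpha)$ and, for $\alpha\neq\beta$,
$$f(\alpha,\beta):=\max\{b(\alpha),b(\beta),g(\alpha,\beta)\},\qquad F(\alpha,\beta):=\bigcup_{\lambda\in\Lambda}h_\lambda(\alpha,\beta).$$

Both clauses are verified by a density argument with the following setup.
We choose some $\lambda\in\Lambda$ and work in the extension by $\mathbb E^{>\lambda}$, where $\lambda^{<\lambda}=\lambda$.
We are given $\mathbb E^{\le\lambda}$-names for the objects in the clause, and a condition $q\in\mathbb E^{\le\lambda}$ forcing that they satisfy its hypotheses.
Let $M\prec H_\chi$ be of size $\lambda$, closed under sequences of length less than $\lambda$, with $\lambda\s M$ and containing all of these.
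For $q'\le q$, let $Z(q')$ be the set of ordinals occurring in the pairs from $\bigcup_\mu\dom(q'_\mu)$,
and let $q'|M$ be the restriction of $q'$ to the pairs lying in $M$. As $|Z(q')|<\lambda$, both $Z(q')\cap M$ and $q'|M$ belong to $M$.
Moreover, any $r\le q'|M$ in $M$ satisfies $Z(r)\s M$, and hence is compatible with $q'$.

\underline{Clause (U).} Given $j<\theta$, choose $\lambda$ with $j<\lambda<\theta$. We may assume that the sets $\dot e_i$ are forced to be nonempty.
As $|M|<\theta$, some $q'\le q$ forces $\dot e_i=e$, for some $i$ and some $e$ disjoint from $M$.
Working in $M$, find $r\le q'|M$ forcing $\dot e_{i'}=e'$, for some $i'$ and some $e'$ disjoint from $Z(q')\cap M$. Then $e'\s M$, and so $i'\neq i$.
Neither $q'$ nor $r$ mentions any pair $\{\alpha,\alpha'\}$ with $\alpha\in e$ and $\alpha'\in e'$.
So they have a common extension forcing $h_\mu(\alpha,\alpha')=\{0\}$ for all such pairs and all $\mu\in\Lambda\cap\lambda$.
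It forces $f(\alpha,\alpha')\ge\lambda>j$ for all such pairs.

\underline{Clause (K).} Given $R$, choose $\lambda>\theta$ with $R\s\lambda$.
As $|M|=\lambda$, some $q'\le q$ forces $\beta\in\dot B$ for some $\beta\notin M$. The set
$$X:=\{\delta\in M\mid \exists\mu\in\Lambda\cap\theta\ [\{\beta,\delta\}\in\dom(q'_\mu)]\}$$
has size less than $\theta$, and belongs to $M$.
Working in $M$, find $r\le q'|M$ and $i,j,D,T$ such that $D\cap X=\emptyset$, $T\cap Z(q')\cap M=\emptyset$,
and $r$ forces that $\dot D_i=D$, $\dot\jmath_i=j$ and $T\in\dot{\mathcal T}_i$.
Then $D\cup T\s M$, while $\beta\notin Z(r)$. So $q'$ and $r$ have a common extension forcing that
$h_\mu(\beta,\delta)=\{0\}$ for all $\delta\in D\cup T$ and $\mu\in\Lambda\cap j$, and that $h_\lambda(\beta,\gamma)=R$ for all $\gamma\in T$.
This extension forces the conclusion of (K).
\end{proof}

\section{Amalgamating sum-free sets}\label{amalgamation}

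Fix $f$ and $F$ as in Definition~\ref{principle}. Clauses (U) and (K) will not be needed until the next section.
Let $G:=\bigoplus_{\alpha<\kappa}\mathbb Q$. For $x\in G$, let $\supp(x):=\{\alpha\mid x(\alpha)\neq0\}$, and for $x\neq0$ let $\tp(x):=\max(\supp(x))$.
For $E\s\kappa$, let $G_E$ be the subspace of vectors supported in $E$, and let $x\rest E$ be the projection of $x$ to $G_E$.
Scalars, convex hulls ($\conv$) and affine hulls ($\aff$) are all rational.

\subsection{Conditions}

\begin{definition} Let $D\s\kappa$ be finite, $\sigma<\kappa$ and $x\in G$.
\begin{itemize}
\item $D\prec\sigma$ means that $f(\alpha,\beta)<b(\sigma)$ for all $\alpha,\beta\in D$, and $x\prec\sigma$ means that $\supp(x)\prec\sigma$;
\item $\sigma$ is \emph{free in $x$} if $\sigma\in\supp(x)$ and there are no $\beta,\gamma\in\supp(x)$ with $\sigma<\beta<\gamma$ and $\sigma\in F(\beta,\gamma)$.
\end{itemize}
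\end{definition}

If $D\prec\sigma$, then the elements of $D$ lie in blocks below that of $\sigma$, and $D\prec\sigma'$ for all $\sigma'\ge\sigma$.
In particular, $x-y\prec\tp(x)$ implies that $\tp(y)=\tp(x)$. Note also that $\tp(x)$ is always free in $x$.

\begin{definition} Let $S\s G$. A \emph{frame of $S$ at $\sigma$} is a triple $(v_0,v_1,v_2)$ such that:
\begin{itemize}
\item $v_1,v_2\in S$, and $\mu v_0\in S$ for some scalar $0<\mu<1$;
\item $\sigma\in\supp(v_1)$, and $\supp(v_0-v_1)\cup\supp(v_2-v_1)\prec\sigma$.
\end{itemize}
A \emph{shadow of $S$ at $\sigma$} is a vector $v_0+u$, where $(v_0,v_1,v_2)$ is such a frame and $u\in\aff\{v_1,v_2\}$.
A \emph{term} of $S$ is a vector that is an element of $S$ or a shadow of $S$.
\end{definition}

The three vectors of a frame at $\sigma$ agree from $\sigma$ onwards. So they have a common top coordinate, and form a frame at that coordinate too.
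Also, $\sigma$ is in the support of every shadow at $\sigma$.

The role of shadows is as follows. We shall want to put into $S$ the sum of a vector $a$ and a copy of $a$.
If $2a$ is not a shadow, then we can do so with a copy lying in much higher blocks.
If $2a$ is a shadow, then we shall use a copy lying in the same blocks, and the next definition excludes the obstructions to that.

\begin{definition} Let $S\s G$.
\begin{itemize}
\item A \emph{bad pair} for $S$ consists of a shadow $y$ at some $\sigma$, and a nonzero multiple $z$ of a term,
such that $\sigma$ is free in $z$, $z(\sigma)\neq y(\sigma)$, and $y-z\prec\tp(y)$.
\item A \emph{bad triple} for $S$ consists of vectors with $y_1+y_2+y_3=0$, each declared to be \emph{genuine} or \emph{virtual}, as follows.
A genuine $y_k$ is an element of $S$. A virtual $y_k$ is a shadow at some $\sigma_k$ that is free in each of $y_1,y_2,y_3$,
and at which the other two vectors take the same value.
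\end{itemize}
\end{definition}

\begin{definition} A \emph{condition} is a pair $(E,S)$, where $E\in[\kappa]^{<\omega}$, $S=-S\s G_E\setminus\{0\}$, and:
\begin{itemize}
\item[(C1)] if $s,s'\in S$ and $s-s'\prec\tp(s)$, then $\conv\{s,s'\}\s S$;
\item[(C2)] there is no bad pair for $S$;
\item[(C3)] there is no bad triple for $S$.
\end{itemize}
A condition $(E^*,S^*)$ \emph{extends} $(E,S)$ if $E\s E^*$ and $S^*\cap G_E=S$. Let $\mathbb P$ be the resulting poset.
\end{definition}

Note that $(\emptyset,\emptyset)$ is a condition, and that enlarging $E$ while keeping $S$ always gives an extension.

\begin{lemma}\label{separation} If $(E,S)$ is a condition, then $S$ is sum-free, and $v_0\notin\aff\{v_1,v_2\}$ for every frame $(v_0,v_1,v_2)$ of $S$.
\end{lemma}
\begin{proof} If $s,s',s+s'\in S$, then $(s,s',-s-s')$ is a bad triple.
If $v_0\in\aff\{v_1,v_2\}$, then $2v_1=v_0+(2v_1-v_0)$ is a shadow at $\tp(v_1)$, so that $(2v_1,-v_1,-v_1)$ is a bad triple.
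\end{proof}

\subsection{Twins}

\begin{definition} Let $p=(E,S)$ and $p'=(E',S')$ be conditions with $|E|=|E'|$.
Write $R:=E\cap E'$, $U:=E\setminus R$ and $U':=E'\setminus R$.
Let $\iota$ denote the increasing bijection from $E$ to $E'$, and also the induced isomorphism from $G_E$ to $G_{E'}$.
We say that $p$ and $p'$ are \emph{twins} if:
\begin{itemize}
\item $\iota$ is the identity on $R$, and $\iota[S]=S'$;
\item $\iota$ is an isomorphism for the ternary relations $f(\alpha,\beta)<b(\gamma)$ and $\alpha\in F(\beta,\gamma)$;
\item $f(\alpha,\alpha')\ge b(\delta)$ for all $\alpha\in U$, $\alpha'\in U'$ and $\delta\in R$.
\end{itemize}
\end{definition}

This notation is kept for the rest of the section. The map $\iota$ preserves $\prec$, freeness, frames and shadows.
Call a vector \emph{old} if it lies in $G_E\cup G_{E'}$.
Let $\pi:G_{E\cup E'}\rightarrow G_E$ be the linear map that is the identity on $G_E$ and is $\iota^{-1}$ on $G_{E'}$.
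An element of $S'$ that lies in $G_E$ is fixed by $\iota^{-1}$, and so belongs to $S$. The same goes for shadows, and with the roles of $p$ and $p'$ exchanged.

\begin{lemma}\label{old} Suppose that $p,p'$ are twins, and that the old elements of a set $S^*\s G_{E\cup E'}$ are exactly those of $S\cup S'$. Then:
\begin{enumerate}
\item $S^*\cap G_E=S$ and $S^*\cap G_{E'}=S'$;
\item {\rm(C1)} holds in $S^*$ for old $s,s'$, and every frame of $S^*$ made of old vectors is a frame of $S$ or of $S'$;
\item if, for all $\sigma$, every old shadow of $S^*$ at $\sigma$ is a shadow of $S$ or of $S'$ at $\sigma$, then no bad pair or bad triple for $S^*$ is made of old vectors.
\end{enumerate}
\end{lemma}
\begin{proof} Clause (1) was just observed. Next, suppose that $y,z$ are old, $\sigma\in\supp(y)\cap\supp(z)$, and $y-z\prec\sigma$.
It is impossible for $\supp(y)$ to meet $U$ while $\supp(z)$ meets $U'$.
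For in that case $\sigma\in R$, and $\supp(y-z)$ contains some $\alpha\in U$ and $\alpha'\in U'$, whereas $f(\alpha,\alpha')\ge b(\sigma)$.
So old vectors that form a pair as in (C1), a frame or a bad pair lie all in $G_E$ or all in $G_{E'}$.
This gives (2), and the part of (3) about pairs.

Consider a bad triple of old vectors. By (C3) for $p$ and $p'$, they do not lie all in $G_E$ or all in $G_{E'}$.
Each $\sigma_k$ is in the support of all three, so it belongs to $R$.
Hence applying $\pi$ changes neither the values at $\sigma_k$ nor the freeness of $\sigma_k$, and $(\pi y_1,\pi y_2,\pi y_3)$ is a bad triple for $S$. This is a contradiction.
\end{proof}

\begin{corollary}\label{free} If $p,p'$ are twins, then $(E\cup E',S\cup S')$ is a condition extending both. \qed
\end{corollary}

\subsection{Sums within the same blocks}

\begin{lemma}\label{inner} Suppose that $p,p'$ are twins, $a\in G_E\setminus G_R$, $\tau:=\max(U\cap\supp(a))$, and:
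\begin{enumerate}
\item $b(\iota\alpha)=b(\alpha)$ for all $\alpha\in E$;
\item $f(\alpha,\alpha')\ge b(\delta)$ for all $\alpha\in U$, $\alpha'\in U'$ and $\delta\in E$;
\item $U\cap F(\beta,\gamma)=\emptyset$ for all distinct $\beta,\gamma\in R$.
\end{enumerate}
If $2a$ is a shadow of $S$ at $\tau$, then $p$ and $p'$ have a common extension $(E\cup E',S^*)$ with $a+\iota a\in S^*$.
\end{lemma}
\begin{proof} Put $n:=a+\iota a$ and $S^*:=S\cup S'\cup\{n,-n\}$. The vector $n$ is not old, so Lemma~\ref{old} applies.
The hypotheses are symmetric in $p$ and $p'$.
By (3) and the choice of $\tau$, the coordinate $\tau$ is free in every $y\in G_E$ for which $y\rest U$ is a nonzero multiple of $a\rest U$.

\begin{claim}\label{isolated} No nonzero multiple $z$ of a term of $S$ or of $S'$ satisfies $n-z\prec\tp(n)$.
\end{claim}
\begin{proof} Suppose that $z$ does, and assume by symmetry that it is a multiple of a term of $S$.
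The support of $n-z$ includes the nonempty set $U'\cap\supp(\iota a)$. So, by (1) and (2), it misses $U$. That is, $z\rest U=a\rest U$.
Also, $\tp(n)=\tp(z)\in E$, so that $\tp(n)=\tp(a)$.
This coordinate is in $R$, for otherwise $\iota(\tp(a))$ would be an element of $\supp(n-z)$ in the same block as $\tp(n)$.
Now $n-z\in G_{E'}$ and $\iota^{-1}(n-z)=2a-z$, so $2a-z\prec\tp(a)$.
As $\tau$ is free in $z$ and $z(\tau)=a(\tau)\neq2a(\tau)$, the vectors $2a$ and $z$ form a bad pair for $S$. This is a contradiction.
\end{proof}

By the claim, if one member of a pair as in (C1) is $\pm n$, then the two members are equal. So (C1) holds.
Likewise, if one vector of a frame of $S^*$ is a multiple of $n$, then all three are, and hence they are equal.
This is impossible, because $\mu n\notin S^*$ for $0<\mu<1$. So all frames of $S^*$ are frames of $S$ or of $S'$, and the same holds for shadows.
In particular, $\pm n$ are the only terms of $S^*$ that are not old.
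Now (C2) follows from Lemma~\ref{old}(3) and Claim~\ref{isolated}.

Suppose that $(y_1,y_2,y_3)$ is a bad triple for $S^*$. By Lemma~\ref{old}(3), we may assume that $y_1=n$, which is genuine.
Neither $0$ nor $-2n$ is a term, so $y_2$ and $y_3$ are old. Exchanging them if necessary, we have $y_2\in G_E$ and $y_3\in G_{E'}$, with
$$y_2\rest U=(\pi y_3)\rest U=-a\rest U.$$
We check that $(2a,y_2,\pi y_3)=(\pi y_1,\pi y_2,\pi y_3)$ is a bad triple for $S$, with $2a$ declared virtual.
The vector $2a$ is a shadow at $\tau$, this coordinate is free in all three vectors, and the other two agree at $\tau$.
If $y_k$ is virtual for some $k\in\{2,3\}$, then $\sigma_k\in\supp(y_2)\cap\supp(y_3)\s R$.
So $\pi$ does not change the values at $\sigma_k$. Moreover, $\sigma_k$ is free in $y_2$ and $\pi y_3$, and it is free in $2a$ because $\supp(a)\s\supp(n)$.
This contradicts (C3) for $p$.
\end{proof}

\subsection{Sums across distant blocks}

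\begin{lemma}\label{outer} Suppose that $p,p'$ are twins, $a\in G_E\setminus S$, $\tau\in U\cap\supp(a)$, $\tau':=\iota\tau$, and:
\begin{enumerate}
\item $R\prec\tau$ and $E\prec\tau'$;
\item $R\s F(\tau,\tau')$;
\item $f(\tau,\delta)\ge b(\delta')$ for all $\delta,\delta'\in U'$.
\end{enumerate}
If $2a$ is not a shadow of $S$ at $\tau$, then $p$ and $p'$ have a common extension $(E\cup E',S^*)$ with $a+\iota a\in S^*$.
\end{lemma}
\begin{proof} Write $x:=a\rest U$, $r:=a\rest R$ and $x':=\iota x$. Put
$$K:=\{t\in G_R\mid x+t\in S\},\qquad K^*:=\conv(K\cup\{x+2r\}),$$
$$S^*:=S\cup S'\cup(x'+K^*)\cup-(x'+K^*).$$
The set $K$ may be empty. It is convex, by (C1) and $R\prec\tau$. We have $a+\iota a=x'+(x+2r)\in S^*$.

Call $y\in G_{E\cup E'}$ \emph{mixed} if $y\rest U'=\nu x'$ and $y\rest U=\nu'x$ for some nonzero scalars $\nu,\nu'$.
As $x'+K\s S'$, every element of $S^*\setminus(S\cup S')$ is mixed, with $\nu=\pm1$ and with $\nu'$ of the same sign as $\nu$. In particular, Lemma~\ref{old} applies.
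A mixed vector has $\tau$ and $\tau'$ in its support. By (1), its top coordinate is in $U'$, and by (1) and (2),
\begin{equation}\label{control}
\text{no element of $R$ is free in a mixed vector.}
\end{equation}

For $\nu\neq0$, put $C_\nu:=\{s\in S^*\mid s\rest U'=\nu x'\}$.
Then $C_{\pm1}=\pm(x'+K^*)$, and $C_\nu\s S'$ for all other $\nu$. Each $C_\nu$ is convex, in the latter case by (C1) for $p'$.
The affine hull of a convex set is the union of the affine hulls of pairs of its points.
Also, an affine combination of $x+2r$ and points of $K$ vanishes on $U$ only if it gives weight $0$ to $x+2r$. Therefore:
\begin{equation}\label{hull}
\text{every }u\in\aff(C_\nu)\cap G_{E'}\text{ lies in }\aff\{w_1,w_2\}\text{ for some }w_1,w_2\in C_\nu\cap S'.
\end{equation}

\begin{claim}\label{close} If $y$ is mixed, $z$ is mixed or old, and $y-z\prec\tp(y)$, then $y\rest U'=z\rest U'$.
\end{claim}
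\begin{proof} The two vectors agree at $\tp(y)\in U'$. If $z$ is mixed, this suffices.
Otherwise, $z\in G_{E'}$, so that $\tau\in\supp(y-z)$. By (3), $\supp(y-z)$ then misses $U'$.
\end{proof}

So a pair as in (C1) with a mixed member lies in a single $C_\nu$. Together with Lemma~\ref{old}(2), this proves (C1).

\begin{claim}\label{frames} Let $(v_0,v_1,v_2)$ be a frame of $S^*$ at $\sigma$ that has a mixed member.
Then $\sigma\in U'$, $R\prec\sigma$, and there is $\nu\neq0$ with $v_k\rest U'=\nu x'$ for all $k$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $|\nu|=1$ and $v_0\in G_{E'}\setminus\aff(C_\nu)$;
\item[(b)] $|\nu|>1$, $v_0$ is mixed, and $v_1,v_2\in G_{E'}$.
\end{itemize}
\end{claim}
\begin{proof} Claim~\ref{close} provides $\nu$. We have $v_1,v_2\in C_\nu$ and $\mu v_0\in C_{\mu\nu}$ for some $0<\mu<1$, and only $C_{\pm1}$ have mixed elements.
So either $|\nu|=1$ and $v_0\in G_{E'}$, or (b) holds.
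In both cases, one member of the frame is mixed and another lies in $G_{E'}$.
These two differ at $\tau$, so that $b(\tau)<b(\sigma)$ and hence $R\prec\sigma$. As $\sigma$ is in the support of both, $\sigma\in E'\setminus R=U'$.

Finally, suppose that $|\nu|=1$ and $v_0\in\aff(C_\nu)$. Take $w_1,w_2$ for $v_0$ as in \eqref{hull}.
The differences between $v_0,w_1,w_2$ lie in $G_R$, so $(v_0,w_1,w_2)$ is a frame of $S'$ at $\sigma$. This contradicts Lemma~\ref{separation}.
\end{proof}

\begin{claim}\label{shadows} If $y$ is a shadow of $S^*$ at $\sigma$, then either $y$ is a shadow of $S$ or of $S'$ at $\sigma$, or else $y$ is mixed and $\sigma\in U'$.
\end{claim}
\begin{proof} Write $y=v_0+u$ with $u\in\aff\{v_1,v_2\}$, for a frame $(v_0,v_1,v_2)$ at $\sigma$.
By Lemma~\ref{old}(2), we may assume that Claim~\ref{frames} applies. Then $\sigma\in U'$, $y\rest U'=2\nu x'$, and $y\rest U$ is a multiple of $x$.
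If $y\rest U\neq0$, then $y$ is mixed. Otherwise, alternative (a) holds and $u\in\aff(C_\nu)\cap G_{E'}$.
Taking $w_1,w_2$ for $u$ as in \eqref{hull}, the frame $(v_0,w_1,w_2)$ shows that $y$ is a shadow of $S'$ at $\sigma$.
\end{proof}

Thus every term of $S^*$ is old or mixed. By Lemma~\ref{old}(3), every bad pair or bad triple for $S^*$ has a mixed member.

Suppose that $y,z$ form a bad pair, with $y$ a shadow at $\sigma$. By Claim~\ref{close}, $y\rest U'=z\rest U'\neq0$, and therefore $\sigma\notin U'$.
By Claim~\ref{shadows}, $y$ is old, so it lies in $G_{E'}$, and $\sigma\in R$. But then $z$ is mixed and $\sigma$ is free in $z$, contradicting \eqref{control}.
This proves (C2).

To prove (C3), suppose that $(y_1,y_2,y_3)$ is a bad triple.

\underline{Case 1. All three vectors are genuine.}

They are not all mixed, since $\pm1\pm1\pm1\neq0$.
If exactly one is mixed, then one of the other two lies in $G_E$ and the other in $G_{E'}$.
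If exactly two are mixed, then these two cancel on $U$ or on $U'$; so they have opposite signs, they cancel on $U'$, and the third vector lies in $G_E$.
In either case, one of the three vectors lies in $S$, and the other two lie in $C_1$ and $C_{-1}$, respectively. So $S$ meets $K^*-K^*$.

As $0\notin S$, the set $K$ is nonempty. We may thus write an element $s\in S$ as $k_1-k_2$, where
$$k_i=\lambda_i(x+2r)+(1-\lambda_i)t_i,\qquad t_i\in K,\quad 0\le\lambda_i\le1.$$
Since $S=-S$, we may assume that $\mu:=\lambda_1-\lambda_2\ge0$.

$\br$ If $\mu=0$, then $s=(1-\lambda_1)(t_1-t_2)$. By convexity, $t_2+s\in K$. So $s$, $x+t_2$ and their sum are all in $S$, contradicting Lemma~\ref{separation}.

$\br$ If $\mu=1$, then $s=x+2r-t_2$. So $2r-t_2$ and $t_2$ are in $K$, and hence so is $r$. This contradicts $a\notin S$.

$\br$ If $0<\mu<1$, then $w:=((1-\lambda_2)t_2-(1-\lambda_1)t_1)/\mu$ is in $\aff\{t_1,t_2\}$, and $s/\mu=x+2r-w$.
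As $R\prec\tau$, the triple $(s/\mu,x+t_1,x+t_2)$ is a frame of $S$ at $\tau$.
So $2a=s/\mu+(x+w)$ is a shadow of $S$ at $\tau$, contrary to the hypothesis.

\underline{Case 2. Some vector is virtual.}

For each virtual $y_k$, the coordinate $\sigma_k$ is in the support of all three vectors, and by \eqref{control} it lies in $U\cup U'$.
So the old members of the triple lie all in $G_E$ or all in $G_{E'}$, and they cannot cancel a single mixed vector.
Hence at least two members are mixed. It follows that there are scalars with
$$y_k\rest U'=\nu_kx'\quad\text{and}\quad y_k\rest U=\nu_k'x\qquad(k=1,2,3).$$

$\br$ Suppose that $\sigma_k\in U$ for every virtual $y_k$. By Claim~\ref{shadows}, no virtual vector is mixed.
So, after renumbering, $y_1$ is virtual and lies in $G_E$, while $y_2$ and $y_3$ are genuine and mixed.
Then $\nu_2=-\nu_3$, so that $\nu_2'$ and $\nu_3'$ have opposite signs. This contradicts $y_2(\sigma_1)=y_3(\sigma_1)\neq0$.

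$\br$ Otherwise, we may assume that $y_1$ is virtual and $\sigma_1\in U'$. Then $\nu_2=\nu_3\neq0$ and $\nu_1=-2\nu_2$.
The vector $y_2$ is not virtual. Indeed, $\sigma_2\in U'$ would give $\nu_1=\nu_3$, while $\sigma_2\in U$ would make $y_2$ mixed, contradicting Claim~\ref{shadows}.
The same holds for $y_3$. So $y_2,y_3\in C_{\nu_2}$, and at least one of them is mixed.
Hence $|\nu_2|=1$ and $\nu_2'+\nu_3'\neq0$, so that $y_1$ is mixed.

Write $y_1=v_0+u$ with $u\in\aff\{v_1,v_2\}$, for a frame $(v_0,v_1,v_2)$ at $\sigma_1$.
By Lemma~\ref{old}(2), this frame has a mixed member. So Claim~\ref{frames}(a) holds for it, with $\nu=\nu_1/2=-\nu_2$.
However, $y_1/2=-(y_2+y_3)/2$ lies in $C_\nu$ by convexity, and then $v_0=2(y_1/2)-u\in\aff(C_\nu)$. This is a contradiction.
\end{proof}

\section{Sumsets of singular cardinality}\label{forcing}

Let $\Col(\omega,{<}\theta)$ be the L\'evy collapse. It has size $\theta$, and by the $\Delta$-system lemma,
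any $\theta$ many of its conditions include $\theta$ many that are pairwise compatible.

By the \emph{type} of a condition $(E,S)$, possibly with finitely many distinguished vectors and subsets of $E$,
we mean its isomorphism type with respect to the order of $E$, the set $S$, the two ternary relations in the definition of twins, and the distinguished objects.
There are at most $2^{\aleph_0}$ types.

\begin{theorem}\label{negative} Suppose that $2^{\aleph_0}<\theta$ and that $f,F$ witness $\boxplus(\theta)$.

Then $\mathbb P\times\Col(\omega,{<}\theta)$ is $\theta$-cc, and forces that $G\rightarrow(\kappa,\schur)^{\fs_{\le2}}$ fails.
\end{theorem}
\begin{proof} Given $\theta$ many conditions of the product, thin them out so that the second coordinates are pairwise compatible,
the sets $E$ form a $\Delta$-system with root $R$, and the structures $(E,S,R)$ all have the same type.
By (U), two of the first coordinates are twins, and these are compatible by Corollary~\ref{free}.
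This proves the chain condition. In particular, $\kappa$ remains a cardinal.

Let $\dot S$ name the union of the sets $S$, over all $(E,S)$ in the generic filter for $\mathbb P$.
A condition $(E,S)$ forces that $\dot S\cap G_E=S$, so $\dot S$ is forced to be sum-free by Lemma~\ref{separation}.
Suppose that some condition of the product forces that $\dot A\in[G]^\kappa$ and $\dot A\cap\dot S=\emptyset$.
We shall extend it to one forcing that $\fs_2(\dot A)$ meets $\dot S$.

There are $\kappa$ many $a\in G$ for which some extension $(p_a,c_a)$ of the given condition forces $a\in\dot A$.
Write $p_a=(E_a,S_a)$. We may assume that $a\in G_{E_a}$, and then $a\notin S_a$.
For each $i<\theta$, use the $\Delta$-system lemma and the pigeonhole principle to find a set $A_i$ of $\kappa_{i+1}$ many such vectors, such that:
\begin{itemize}
\item $\langle E_a\mid a\in A_i\rangle$ is a $\Delta$-system, with root $R_i$ and tails $T_a:=E_a\setminus R_i$;
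\item the type of $(E_a,S_a,a,R_i)$, and the values of $f$ on $E_a\times E_a$ listed in order, do not depend on $a\in A_i$;
\item $c_a$ has the same value $c^i$ for all $a\in A_i$.
\end{itemize}
Strictly speaking, $T_a$ depends on $i$ as well, but $i$ will always be clear from the context.
Discard from $A_i$ the countably many $a$ that lie in $G_{R_i}$, and the at most $\theta$ many $a$ for which $T_a$ meets
$$\bigcup_{i'<\theta}R_{i'}\cup\bigcup\{F(\beta,\gamma)\mid\{\beta,\gamma\}\in[R_i]^2\}.$$
For $a\in A_i$, put $\tau_a:=\max(T_a\cap\supp(a))$, and let $j_i$ be the largest value of $f$ on $E_a\times E_a$.
The tails are pairwise disjoint, they occupy the same blocks, and there are more than $\kappa_i$ of them. Hence
\begin{equation}\label{high}
i<b(\alpha)\le j_i\text{ for all }a\in A_i\text{ and }\alpha\in T_a.
\end{equation}

\underline{Case 1. For some $i<\theta$ and some $a\in A_i$, $2a$ is a shadow of $S_a$ at $\tau_a$.}

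Then the same is true for every $a\in A_i$. By (U), there are distinct $a,a'\in A_i$ with $f(\alpha,\alpha')\ge j_i$ for all $\alpha\in T_a$ and $\alpha'\in T_{a'}$.
The conditions $p_a,p_{a'}$ are twins, $\iota a=a'$, and the hypotheses of Lemma~\ref{inner} hold.
If $p^*$ is the extension it provides, then $(p^*,c^i)$ forces that $a+a'\in\fs_2(\dot A)\cap\dot S$.

\underline{Case 2. Otherwise.}

Pick $I\in[\theta]^\theta$ such that $\langle R_i\mid i\in I\rangle$ is a $\Delta$-system with root $R$,
the conditions $c^i$ for $i\in I$ are pairwise compatible, and $(E_a,S_a,a,R_i,R)$ has the same type for all $i\in I$ and $a\in A_i$.
Let $\lambda$ be given by (K) for $R$. Removing an initial segment of $I$, we may assume that every $i\in I$ satisfies $\kappa_i\ge\lambda$ and exceeds all values of $f$ on $R\times R$.

For $i,i'\in I$, say that $i'$ \emph{suits} $i$ if $i'>j_i$ and there are $a\in A_i$ and $a'\in A_{i'}$ such that
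\begin{equation}\label{suit}
R\s F(\tau_a,\tau_{a'}),\quad\text{and}\quad f(\tau_a,\delta)\ge j_{i'}\text{ for all }\delta\in E_{a'}\setminus R.
\end{equation}

\begin{claim} For each $i\in I$, all but fewer than $\theta$ many $i'\in I$ suit $i$.
\end{claim}
\begin{proof} Let $I'$ be any set of $\theta$ many elements of $I$ above $j_i$.
Apply (K) to a $\lambda^+$-sized subset of $\{\tau_a\mid a\in A_i\}$, and, for $i'\in I'$, to the sets $R_{i'}\setminus R$, the ordinals $j_{i'}$,
and $\lambda^+$-sized subfamilies of $\{T_{a'}\mid a'\in A_{i'}\}$. The conclusion is that some $i'\in I'$ suits $i$.
\end{proof}

As $\theta$ is regular, there is $J\in[I]^\theta$ such that $i'$ suits $i$ whenever $i<i'$ are in $J$.
By (U), we may pick $i<i'$ in $J$ such that $f(\alpha,\alpha')\ge b(\delta)$ for all $\alpha\in R_i\setminus R$, $\alpha'\in R_{i'}\setminus R$ and $\delta\in R$.
Fix $a\in A_i$ and $a'\in A_{i'}$ satisfying \eqref{suit}.

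By \eqref{high} and $i'>j_i$, the tail $T_{a'}$ is disjoint from $E_a$. Also, $T_a$ is disjoint from $R_{i'}$. So $E_a\cap E_{a'}=R$.
If $\alpha\in T_a\cup T_{a'}$, then $f(\alpha,\beta)\ge b(\alpha)>i>b(\delta)$ for all $\beta<\kappa$ and $\delta\in R$.
Together with the choice of $i,i'$, this shows that $p_a$ and $p_{a'}$ are twins, with $\iota a=a'$ and $\iota\tau_a=\tau_{a'}$.

Now apply Lemma~\ref{outer} with $\tau:=\tau_a$. Its hypothesis (1) follows from \eqref{high}, the choice of $I$, and $i'>j_i$.
Its hypotheses (2) and (3) follow from \eqref{suit}. Finally, $a\notin S_a$, and $2a$ is not a shadow of $S_a$ at $\tau_a$ because we are in Case~2.
If $p^*$ is the extension it provides, then $(p^*,c^i\cup c^{i'})$ forces that $a+a'\in\fs_2(\dot A)\cap\dot S$.
\end{proof}

\section{Consequences for the real line}\label{realline}

Theorem~B1 is the following special case of Theorem~\ref{positive}.

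\begin{corollary} $\mathbb R\rightarrow(\mu,\schur)^+$ holds for every cardinal $\mu<\mathfrak c$, and it holds for $\mu=\mathfrak c$ provided that $\mathfrak c$ is regular.
\end{corollary}
\begin{proof} Apply Theorem~\ref{positive} to the regular cardinal $\max\{\mu^+,\aleph_0\}\le\mathfrak c$ in the first case, and to $\mathfrak c$ in the second.
\end{proof}

By K\"onig's theorem, $\cf(\mathfrak c)>\omega$. So a singular continuum is at least $\aleph_{\omega_1}$,
and the value of $\mathfrak c$ in the next result, which is Theorem~B2, cannot be lowered.

\begin{corollary} If there is an inaccessible cardinal, then there is a forcing extension of $L$ in which $\mathfrak c=\aleph_{\omega_1}$
and $\mathbb R\rightarrow(\mathfrak c,\schur)^{\fs_{\le2}}$ fails.
\end{corollary}
\begin{proof} Let $\theta$ be the least inaccessible cardinal of $L$, and let $W$ be the extension of $L$ given by Theorem~\ref{ground}.
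Force over $W$ with $\mathbb P\times\Col(\omega,{<}\theta)$. By Theorem~\ref{negative}, this poset is $\theta$-cc.
So $\theta$ becomes $\omega_1$, and $\kappa$ becomes $\aleph_{\omega_1}$.

The poset has size $\kappa$, and $\kappa^{<\theta}=\kappa$ in $W$. Counting names gives $\mathfrak c\le\kappa$ in the final model.
On the other hand, $\omega_1^W$ has become countable, and it has $\kappa$ many subsets already in $W$. So $\mathfrak c=\kappa$.
Consequently, $\mathbb R$ and $G$ are $\mathbb Q$-vector spaces of the same dimension, and hence are isomorphic.
The conclusion now follows from Theorem~\ref{negative}.
\end{proof}

Combining the two, we get:

\begin{corollary} The affirmative answer to Erd\H{o}s's question is consistent relative to $\zfc$,
and the negative answer is consistent relative to $\zfc$ together with an inaccessible cardinal. \qed
\end{corollary}

\begin{remarks}
\begin{enumerate}
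\item[i.] The inaccessible cardinal was used only to obtain $\boxplus(\theta)$. We do not know whether it is needed for the consistency of the negative answer.
\item[ii.] We also do not know whether the affirmative answer is consistent with $\mathfrak c$ being singular.
\end{enumerate}
\end{remarks}

\end{document}
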